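\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title[Dimension free Riesz transforms beyond products]{Dimension free Riesz transforms beyond products: spin glasses and interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove dimension free $L^p$ estimates, $2\le p<\infty$, for the full vectors of first and second order Riesz transforms of a sum of non-commuting jump operators. The only hypothesis is a bound on one commutator, and it allows the curvature to be unbounded from below. The result covers the Glauber dynamics of every measure on the discrete cube whose Hamiltonian has a bounded Hessian, in particular the Sherrington--Kirkpatrick model. For reversible particle systems of finite range we obtain Meyer's inequalities of all orders. The estimates hold at every temperature with a lower order term, which a spectral gap removes.
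\end{abstract}

\maketitle

\section{Introduction}

The $L^p$ norm of the vector of Riesz transforms on $\mathbb R^d$ is bounded uniformly in $d$. This is a theorem of Stein \cite{St}, and its Gaussian counterpart is due to Meyer \cite{Me2}. Wr\'obel \cite{Wr} showed that, for a single Riesz transform $\delta_r(L_1+\cdots+L_d)^{-1/2}$, such uniformity is a general feature of products. He derived it from the one-dimensional case and a joint functional calculus for the commuting operators $L_r$.

In discrete settings, dimension free bounds for the whole vector were found by Lust-Piquard, on the cube \cite{LP1} and on products of abelian groups \cite{LP2}. They hold for $p\ge2$ and fail for $p<2$. Developments and other proofs are in \cite{ELP,JMP,DIPV}. All these arguments use that the gradient commutes with the semigroup.

For diffusions more is known. Bakry \cite{Ba} needs only a lower bound on the curvature, and Chen, Duong, Li and Yan \cite{CDLY} need only a gradient bound for the heat semigroup. The obstacle method of Ouyang, Spector and Stockdale \cite{OSS} has recently given estimates below $p=2$ on all complete manifolds \cite{CJLL}; see \cite{Wa} for graphs. Above $p=2$ some structure is indispensable.

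Here we treat discrete systems whose coordinates interact. We consider
\[
L=L_1+\cdots+L_d,\qquad \nabla=(\delta_1,\ldots,\delta_d),\qquad \delta_r^*\delta_r=2L_r,
\]
where $L_r$ performs one reversible move, such as a spin flip, at a rate depending on the whole configuration. The underlying measure need not be a product, and the $L_r$ need not commute. Our main result, Theorem \ref{thm:key}, says that
\begin{equation}\label{eq:intro}
\sum_{j=0}^k\ka^{k-j}\|\nabla^jf\|_p\simeq\|(\ka^2+L)^{k/2}f\|_p,\qquad k=1,2,\quad 2\le p<\infty,
\end{equation}
with constants depending only on $p$. The parameter $\ka$ measures the commutator $\nabla L-L\nabla$. We allow this commutator to contain second derivatives and the divergence of a bounded field.

In Section \ref{sec:ising} we apply \eqref{eq:intro} to a measure proportional to $e^H$ on $\{-1,1\}^d$. There $\ka$ depends only on the \emph{operator norm} of the Hessian of $H$. This is the natural condition for spin glasses, whose total interaction per spin grows like $\sqrt d$. The curvature in this class can be as negative as $-c\sqrt d$, so the result is not a consequence of any theorem that assumes a curvature bound. In Section \ref{sec:range} we treat particle systems of finite range, allowing hard constraints and conservation laws, and there we prove \eqref{eq:intro} for every $k$.

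The joint calculus of \cite{Wr} is not available, and we use the calculus of $L$ alone. As in the work of Meyer and Bakry, two square functions would prove the first order bound if $\nabla$ and $L$ commuted. We estimate the error by the norms of the first and second order Riesz transforms themselves. This gives a quadratic inequality for the sum of these norms, which closes by a continuity argument. Absorbing a commutator by a large shift is a familiar device in the theory of non-commuting sums \cite{MP}. Approximate intertwining relations for diffusions were studied in \cite{Yo,Sh}.

The results have two limitations. Without a spectral gap we get only the inhomogeneous estimate \eqref{eq:intro}, and we leave open the homogeneous first order estimate for critical or conservative dynamics. For spin glasses we do not go beyond order two.

\section{Preliminaries}\label{sec:pre}

Let $X$ be a finite set and $\nu$ a probability measure on $X$ with full support. No constant will depend on the size of $X$. We are given involutions $\sigma_1,\ldots,\sigma_d$ of $X$ and rates $c_r\colon X\to[0,1]$ satisfying
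\begin{equation}\tag{REV}\label{REV}
\nu(z)c_r(z)=\nu(\sigma_rz)c_r(\sigma_rz),\qquad z\in X.
\end{equation}
Thus the measure $c_r\nu$ is invariant under $\sigma_r$. Put
\[
D_rf=f\circ\sigma_r-f,\qquad \delta_r=\sqrt{c_r}\,D_r,\qquad L_r=-c_rD_r,\qquad L=\sum_{r=1}^dL_r.
\]
Then $L$ is self-adjoint and non-negative on $L^2(\nu)$, and $P_t=e^{-tL}$ is a symmetric Markov semigroup. With $\nabla f=(\delta_rf)_r$ we have $\langle Lf,g\rangle=\frac12\langle\nabla f,\nabla g\rangle$. We often use the product rule
\begin{equation}\label{eq:leib}
D_r(gh)=(g\circ\sigma_r)D_rh+(D_rg)h.
\end{equation}

Functions take values in $\mathbb R$ or in a real Hilbert space, whose norm is written $|\cdot|$. Operators act componentwise. In particular $\nabla^kf=(\delta_{r_k}\cdots\delta_{r_1}f)_{r_1,\ldots,r_k}$ carries the Euclidean norm. We write $\|u\|_p$ for the $L^p(\nu)$ norm of $|u|$, and $\|T\|$ for the norm of an operator defined on scalar $L^p$. Constants $C_p$ depend only on $p$ and may change from line to line.

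A \emph{field} is a family of functions $F=(F_s)_{s=1}^d$ with $F_s\circ\sigma_s=-F_s$. We set
\[
\Div F=\sum_sc_sF_s,\qquad |F|_c=\Big(\sum_sc_s|F_s|^2\Big)^{1/2},\qquad \|F\|_p=\big\||F|_c\big\|_p.
\]
For example, $Df=(D_sf)_s$ is a field with $\Div Df=-Lf$ and $|Df|_c=|\nabla f|$.

A linear $L^p$ estimate for scalar functions or fields extends to Hilbert space valued ones at the cost of a factor $C_p$. To see this, apply it to a Gaussian combination of the components and average. We use this extension without further comment.

For $\la>0$ we write
\[
A=\la+L,\qquad S_t=e^{-tA}.
\]
Generators of symmetric contraction semigroups have a bounded $H^\infty$ calculus on $L^p$, $1<p<\infty$, in a sector of half-angle less than $\pi/2$. The angle and the bound depend only on $p$ \cite{Co,CD}. Hence, for $a\in\{0,\frac12,1\}$, $t>0$ and $s\ge0$,
\begin{equation}\label{eq:calc}
\|A^aS_t\|\le C_pt^{-a}e^{-\la t/2},\qquad \|A^a(s+A)^{-1}\|\le C_p(s+\la)^{a-1}.
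\end{equation}
The calculus also gives the square function estimate \cite{CDMY}
\begin{equation}\label{eq:hor}
\Big\|\Big(\int_0^\infty|(S_t-S_{2t})\omega|^2\,\frac{dt}t\Big)^{1/2}\Big\|_p\le C_p\|\omega\|_p,\qquad 1<p<\infty.
\end{equation}
The contractivity of $P_t$ gives $\|A^{-b}\|\le\la^{-b}$ for $b>0$.

We need two more estimates, both valid for every system satisfying \eqref{REV}. The first is Meyer's \cite{Me1}.

\begin{pro}\label{pro:meyer}
For $2\le p<\infty$,
\[
\Big\|\Big(\int_0^\infty P_t|\nabla P_tf|^2\,dt\Big)^{1/2}\Big\|_p\le C_p\|f\|_p.
\]
\end{pro}

\begin{proof}
Let $(Z_s)$ be the stationary Markov chain with generator $-L$. The martingale $Y_s=P_{T-s}f(Z_s)$, $0\le s\le T$, has predictable quadratic variation
\[
\langle Y\rangle_T=\int_0^T|\nabla P_{T-s}f|^2(Z_s)\,ds.
\]
Since $p\ge2$, the Burkholder--Davis--Gundy inequalities \cite{LLP} give $\|\langle Y\rangle_T\|_{p/2}\le C_p\|f\|_p^2$. By reversibility,
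\[
\mathbb E[\langle Y\rangle_T\mid Z_T]=\int_0^TP_t|\nabla P_tf|^2(Z_T)\,dt.
\]
Apply Jensen's inequality and let $T\to\infty$.
\end{proof}

The proof of the second estimate is the obstacle argument of \cite{OSS}, applied to a one-sided gradient.

\begin{pro}\label{pro:div}
For $2\le p<\infty$, $\la>0$ and every field $F$,
\begin{equation}\label{eq:div}
\|A^{-1/2}\Div F\|_p\le C_p\|F\|_p.
\end{equation}
Consequently,
\begin{equation}\label{eq:rev}
\|A^{1/2}f\|_p\le\sqrt\la\,\|f\|_p+C_p\|\nabla f\|_p,\qquad \|L^{1/2}f\|_p\le C_p\|\nabla f\|_p.
\end{equation}
\end{pro}

\begin{proof}
We may assume that $F$ is scalar. For real $h$ put
\[
|\nabla^-h|=\Big(\sum_sc_s\,\min(D_sh,0)^2\Big)^{1/2}.
\]
By \eqref{REV}, $\||\nabla^-h|\|_2^2=\langle Lh,h\rangle$, and
\begin{equation}\label{eq:pair}
|\langle\Div F,h\rangle|=\Big|\sum_s\int_{\{D_sh<0\}}c_sF_s\,D_sh\,d\nu\Big|\le\int|F|_c\,|\nabla^-h|\,d\nu.
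\end{equation}
Let $B=A^{1/2}$ and $Tg=|\nabla^-B^{-1}g|$. The operator $T$ is subadditive, and $\|Tg\|_2\le\|g\|_2$.

Fix $g\ge0$ and $\alpha>0$. Let $u$ minimize $\frac12\langle Bu,u\rangle-\langle g-\alpha,u\rangle$ among non-negative functions. Then $\mu=g-Bu$ satisfies $\mu\le\alpha$, with equality on $\Omega=\{u>0\}$. Since $B$ is a positive multiple of $\int_0^\infty(I-S_t)t^{-3/2}\,dt$, its off-diagonal entries are non-positive. Thus $Bu\le0$ off $\Omega$, and so $\mu\ge0$ everywhere. Moreover $\int Bu=\sqrt\la\int u\ge0$, so that $\int\mu\le\int g$. It follows that
\[
\nu(\Omega)\le\alpha^{-1}\|g\|_1,\qquad \|\mu\|_2^2\le\alpha\|g\|_1.
\]
Off $\Omega$ we have $D_su\ge0$ for all $s$. As $B^{-1}g=B^{-1}\mu+u$, we get $Tg\le T\mu$ there. Hence
\[
\nu(Tg>\alpha)\le\nu(\Omega)+\alpha^{-2}\|\mu\|_2^2\le2\alpha^{-1}\|g\|_1.
\]
The usual proof of the Marcinkiewicz theorem splits a non-negative function into non-negative parts. It therefore gives $\|Tg\|_{p'}\le C_p\|g\|_{p'}$ for $g\ge0$. Now \eqref{eq:div} follows from \eqref{eq:pair} with $h=B^{-1}g$.

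The first estimate in \eqref{eq:rev} follows from $A^{1/2}f=\la A^{-1/2}f-A^{-1/2}\Div Df$. The second is its limit as $\la\to0$.
\end{proof}

\section{The key theorem and its consequences}\label{sec:key}

Define
\[
Rf=\nabla Lf-L\nabla f.
\]
Let $\ka>0$. We say that the system satisfies \eqref{COM} with constant $\ka$ if, for every real $f$, there are an $\mathbb R^d$-valued field $F$ and an $\mathbb R^d$-valued function $G$ such that, pointwise,
\begin{equation}\tag{COM}\label{COM}
Rf=\Div F+G,\qquad |F|_c\le\ka|\nabla f|,\qquad |G|\le\ka^2|\nabla f|+\ka|\nabla^2f|.
\end{equation}
The decomposition need not be linear in $f$.

\begin{thm}\label{thm:key}
Assume \eqref{REV} and \eqref{COM}, and let $2\le p<\infty$. Then, for $k=1,2$ and all $f$,
\begin{equation}\label{eq:key}
C_p^{-1}\|(\ka^2+L)^{k/2}f\|_p\le\sum_{j=0}^k\ka^{k-j}\|\nabla^jf\|_p\le C_p\|(\ka^2+L)^{k/2}f\|_p.
\end{equation}
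The constant $C_p$ depends only on $p$.
\end{thm}

\begin{proof}
For $\la\ge\ka^2$ set
\[
\varepsilon=\frac{\ka}{\sqrt\la},\qquad M=\|\nabla A^{-1/2}\|,\qquad N=\|\nabla^2A^{-1}\|,\qquad \Sigma=M+N.
\]
Because $X$ is finite, $\Sigma$ is a continuous function of $\la$ which tends to $0$ as $\la\to\infty$. This is the only qualitative information about $\Sigma$ that we use.

The terms in \eqref{COM} satisfy
\[
\|F\|_p\le\ka M\|A^{1/2}f\|_p,\qquad \|G\|_p\le(\ka^2\la^{-1/2}M+\ka N)\|Af\|_p\le\ka\Sigma\|Af\|_p.
\]
By \eqref{eq:div}, for every function $m(A)$ of $A$,
\begin{equation}\label{eq:basic}
\|m(A)Rf\|_p\le C_p\ka\Sigma\Big(\|A^{1/2}m(A)\|\,\|A^{1/2}f\|_p+\|m(A)\|\,\|Af\|_p\Big).
\end{equation}

\emph{Step 1: the first order transform.} With an absolute constant $c>0$,
\[
A^{-1/2}=c\int_0^\infty(S_{3t}-S_{4t})\,\frac{dt}{\sqrt t}.
\]
Put $E_\tau=\nabla S_\tau-S_\tau\nabla$. Then $c^{-1}\nabla A^{-1/2}f=U+V$, where
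\[
U=\int_0^\infty(S_{2t}-S_{3t})\nabla S_tf\,\frac{dt}{\sqrt t},\qquad V=\int_0^\infty(E_{2t}-E_{3t})S_tf\,\frac{dt}{\sqrt t}.
\]
For an $\mathbb R^d$-valued function $\omega$ we have
\[
\langle U,\omega\rangle=\int_0^\infty\big\langle S_t\nabla S_tf,\ t^{-1/2}(S_t-S_{2t})\omega\big\rangle\,dt,
\]
and $|S_t\nabla S_tf|^2\le P_t|\nabla P_tf|^2$. We apply the Cauchy--Schwarz inequality in $t$ and H\"older's inequality on $X$. Proposition \ref{pro:meyer}, together with \eqref{eq:hor} on $L^{p'}$, then gives $\|U\|_p\le C_p\|f\|_p$.

To estimate $V$, differentiate $S_{\tau-s}\nabla S_s$ in $s$ to obtain
\[
E_\tau=-\int_0^\tau S_{\tau-s}RS_s\,ds.
\]
For $\tau\in\{2t,3t\}$, the estimates \eqref{eq:basic} and \eqref{eq:calc} yield
\begin{align*}
\|E_\tau S_tf\|_p&\le C_p\ka\Sigma\,e^{-\la t/2}\|f\|_p\int_0^\tau\big((\tau-s)^{-1/2}t^{-1/2}+t^{-1}\big)\,ds\\
&\le C_p\ka\Sigma\,e^{-\la t/2}\|f\|_p.
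\end{align*}
Hence $\|V\|_p\le C_p\varepsilon\Sigma\|f\|_p$, and
\begin{equation}\label{eq:M}
M\le C_p(1+\varepsilon\Sigma).
\end{equation}

\emph{Step 2: the second order transform.} We use the identities
\begin{gather*}
A^{-1/2}=\frac1\pi\int_0^\infty(s+A)^{-1}\,\frac{ds}{\sqrt s},\\
\nabla(s+A)^{-1}-(s+A)^{-1}\nabla=-(s+A)^{-1}R(s+A)^{-1}.
\end{gather*}
By \eqref{eq:basic} and \eqref{eq:calc}, the last operator has norm at most $C_p\ka\Sigma(s+\la)^{-1}$. Integrating in $s$, we find
\[
\|\nabla A^{-1/2}-A^{-1/2}\nabla\|\le C_p\varepsilon\Sigma.
\]
Also, by \eqref{eq:basic}, $\|A^{-1/2}Rf\|_p\le C_p\varepsilon\Sigma\|Af\|_p$. Since
\[
\nabla A^{1/2}f-A^{1/2}\nabla f=(\nabla A^{-1/2}-A^{-1/2}\nabla)Af+A^{-1/2}Rf,
\]
we conclude that
\begin{equation}\label{eq:half}
\|\nabla A^{1/2}f-A^{1/2}\nabla f\|_p\le C_p\varepsilon\Sigma\|Af\|_p.
\end{equation}
The vector valued extension of $\nabla A^{-1/2}$ has norm at most $C_pM$. Therefore
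\[
\|\nabla^2f\|_p\le C_pM\|A^{1/2}\nabla f\|_p\le C_pM(M+\varepsilon\Sigma)\|Af\|_p.
\]
Combined with \eqref{eq:M}, this gives $N\le C_p(1+\varepsilon\Sigma)^2$.

\emph{Step 3: closing the estimate.} We have found a constant $C_0\ge1$, depending only on $p$, such that
\[
\Sigma\le C_0(1+\varepsilon\Sigma)^2,\qquad \la\ge\ka^2.
\]
If $\la\ge\la_0:=(5C_0\ka)^2$, then $\Sigma$ cannot equal $5C_0$, since this would give $5C_0\le4C_0$. By continuity and the decay of $\Sigma$ at infinity,
\begin{equation}\label{eq:Sigma}
\Sigma<5C_0,\qquad \la\ge\la_0.
\end{equation}
If $\la/\ka^2\ge1$ is a constant depending only on $p$, then $(\la+\zeta)/(\ka^2+\zeta)$ and its reciprocal are bounded by $C_p$ for $\operatorname{Re}\zeta\ge0$. The functional calculus thus lets us pass between powers of $A$ and of $\ka^2+L$. Together with $\|(\ka^2+L)^{-1/2}\|\le\ka^{-1}$, this proves the second inequality in \eqref{eq:key}.

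\emph{Step 4: the reverse inequality.} The case $k=1$ is \eqref{eq:rev}. For $k=2$, apply \eqref{eq:rev} to $A^{1/2}f$, and then use \eqref{eq:half} and \eqref{eq:Sigma}:
\[
\|Af\|_p\le\sqrt\la\,\|A^{1/2}f\|_p+C_p\|A^{1/2}\nabla f\|_p+C_p\varepsilon\|Af\|_p,\qquad \la\ge\la_0.
\]
Choose $\la/\ka^2$ so large, depending on $p$, that the last term is absorbed. It remains to apply \eqref{eq:rev} to $f$ and to $\nabla f$.
\end{proof}

We say that $L$ has spectral gap $\gamma>0$ if $\gamma\|f\|_2^2\le\langle Lf,f\rangle$ whenever $\int f\,d\nu=0$.

\begin{cor}\label{cor:gap}
Assume in addition that $L$ has spectral gap $\gamma$. Then, for $2\le p<\infty$ and $k=1,2$,
\begin{equation}\label{eq:gap}
\|\nabla^kf\|_p\le C_p(1+\ka^2/\gamma)^{k/2}\|L^{k/2}f\|_p.
\end{equation}
Moreover, for $1<p<\infty$,
\[
\|L^{1/2}f\|_p\le C_p(1+\ka^2/\gamma)^{1/2}\|\nabla f\|_p.
\]
\end{cor}

\begin{proof}
Let $p\ge2$ and $\int f\,d\nu=0$. Interpolation between $L^2$ and $L^\infty$ gives $\|P_tf\|_p\le2e^{-2\gamma t/p}\|f\|_p$. Hence $\|f\|_p\le C_p\gamma^{-1/2}\|L^{1/2}f\|_p$. The function $(\ka^2+\zeta)^{1/2}-\zeta^{1/2}$ is bounded by $\ka$ on the right half-plane, so
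\[
\|(\ka^2+L)^{1/2}f\|_p\le C_p(1+\ka^2/\gamma)^{1/2}\|L^{1/2}f\|_p.
\]
Using this $k$ times in \eqref{eq:key} gives \eqref{eq:gap}.

For $p\ge2$ the last assertion is contained in \eqref{eq:rev}. For $p<2$ it follows from \eqref{eq:gap} on $L^{p'}$, because $\langle L^{1/2}f,g\rangle=\frac12\langle\nabla f,\nabla L^{-1/2}g\rangle$ for $g$ of mean zero.
\end{proof}

The next corollary is a non-commutative counterpart of the case $\sigma=1/2$ of \cite[Theorem 3.1]{Wr}.

\begin{cor}
Assume \eqref{REV} and \eqref{COM}. For $2\le p<\infty$ and every $I\subset\{1,\ldots,d\}$,
\[
\Big\|\Big(\sum_{r\in I}L_r\Big)^{1/2}(\ka^2+L)^{-1/2}\Big\|\le C_p.
\]
\end{cor}

\begin{proof}
Apply \eqref{eq:rev} to the subsystem indexed by $I$. Its gradient is dominated by $|\nabla f|$, so \eqref{eq:key} completes the proof.
\end{proof}

\begin{remark}
The restriction $p\ge2$ is necessary already for the uniform measure on the cube, by Lamberton's example in \cite{LP1}. The lower order term in \eqref{eq:key} cannot be dropped in general. For instance, if all rates equal $1$, then $\delta_r^2=-2\delta_r$. In that case $\|\nabla^2f\|_2\le C\|Lf\|_2$ forces every non-zero eigenvalue of $L$ to be at least $8/C^2$.
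\end{remark}

\section{Riesz transforms for spin glasses}\label{sec:ising}

Let $X=\{-1,1\}^d$, and let $\sigma_r$ change the sign of the $r$-th coordinate. Every positive probability measure on $X$ is proportional to $e^H$ for a multilinear polynomial $H$. Put
\[
h_r=\partial_rH,\qquad J_{rs}=\partial_r\partial_sH.
\]
The matrix $J(z)$ is symmetric and has zero diagonal. The Glauber dynamics is given by the rates
\[
c_r(z)=\frac{\nu(\sigma_rz)}{\nu(z)+\nu(\sigma_rz)}=\frac1{1+e^{2z_rh_r(z)}}.
\]
They satisfy \eqref{REV}, and $I-L_r$ is the conditional expectation given all coordinates but the $r$-th.

\begin{thm}\label{thm:ising}
Suppose that $\|J(z)\|_{\ell^2\to\ell^2}\le K$ for all $z\in X$. Then \eqref{COM} holds with a constant depending only on $K$. Consequently, for $2\le p<\infty$,
\begin{align*}
\|f\|_p+\|\nabla f\|_p&\simeq\|(1+L)^{1/2}f\|_p,\\
\|f\|_p+\|\nabla f\|_p+\|\nabla^2f\|_p&\simeq\|(1+L)f\|_p,
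\end{align*}
with constants depending only on $p$ and $K$.
\end{thm}

No bound on the local fields $h_r$ is assumed, so the rates may be arbitrarily close to zero.

\begin{proof}
The constants in the $O(\cdot)$ notation depend only on $K$. Write $\varphi_r=\delta_rf$ and $\varphi=\nabla f$. The $r$-th component of $Rf$ is $\sum_s(\delta_rL_s-L_s\delta_r)f$.

For all $r,s$, the product rule \eqref{eq:leib} gives
\begin{equation}\label{eq:crude}
\begin{aligned}
(\delta_rL_s-L_s\delta_r)f&=\sqrt{c_s}\,\delta_s\varphi_r-\delta_r(\sqrt{c_s}\,\varphi_s),\\
|(\delta_rL_s-L_s\delta_r)f|&\le|\delta_s\varphi_r|+|\delta_r\varphi_s|+|\varphi_s|.
\end{aligned}
\end{equation}
Thus the terms with $s=r$ form a vector of length at most $2|\nabla^2f|+|\nabla f|$.

For $s\ne r$ let $u_{rs}=D_s\log c_r$. We have $\log c_r=\theta(z_rh_r)$ with $\theta(t)=-\log(1+e^{2t})$, where $|\theta'|\le2$ and $|\theta''|\le1$. Also $D_sh_r=-2z_sJ_{rs}$. Hence
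\begin{equation}\label{eq:u}
|u_{rs}|\le4|J_{rs}|,\qquad u_{rs}=-2\theta'(z_rh_r)z_rz_sJ_{rs}+O(J_{rs}^2).
\end{equation}
Note that $\sum_sJ_{rs}^2\le K^2$ for every $r$.

The moves $\sigma_r$ and $\sigma_s$ commute. So \eqref{eq:leib} gives
\begin{align*}
\delta_s\varphi_r&=e^{u_{rs}/2}\sqrt{c_rc_s}\,D_rD_sf+(e^{u_{rs}/2}-1)\sqrt{c_s}\,\varphi_r,\\
\delta_rL_sf&=-e^{u_{sr}}\sqrt{c_r}\,c_s\,D_rD_sf-(e^{u_{sr}}-1)\sqrt{c_rc_s}\,\varphi_s.
\end{align*}
Eliminating $D_rD_sf$ and using $L_s\delta_rf=-\sqrt{c_s}\,\delta_s\varphi_r$, we obtain
\begin{equation}\label{eq:three}
\begin{aligned}
(\delta_rL_s-L_s\delta_r)f={}&(1-e^{u_{sr}-u_{rs}/2})\sqrt{c_s}\,\delta_s\varphi_r\\
&-(e^{u_{sr}}-1)\sqrt{c_rc_s}\,\varphi_s\\
&+e^{u_{sr}}(1-e^{-u_{rs}/2})\,c_s\varphi_r.
\end{aligned}
\end{equation}
We sum the three terms over $s\ne r$ separately.

The coefficient of the first term is $O(|J_{rs}|)$. By the Cauchy--Schwarz inequality its sum is $O(|\nabla\varphi_r|)$. The resulting vector has length $O(|\nabla^2f|)$.

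By \eqref{eq:u}, the matrix acting on $\varphi$ in the second term is a sum of two matrices. One is $J$ multiplied on both sides by bounded diagonal matrices. The other has entries $O(J_{rs}^2)$, and is bounded on $\ell^2$ by Schur's test. The resulting vector has length $O(|\nabla f|)$.

The third term equals $\frac12c_su_{rs}\varphi_r+O(J_{rs}^2|\varphi_r|)$, and the errors add up to $O(|\varphi_r|)$. The remaining sum $\frac12\sum_{s\ne r}c_su_{rs}\varphi_r$ need not be $O(|\varphi_r|)$, and we write it as a divergence.

Let $m_{rs}(z)$ be the point nearest to $0$ in the interval with endpoints $\varphi_r(z)$ and $\varphi_r(\sigma_sz)$. Then
\[
m_{rs}\circ\sigma_s=m_{rs},\qquad |m_{rs}|\le|\varphi_r|,\qquad |m_{rs}-\varphi_r|\le|D_s\varphi_r|.
\]
Let $F_s$ be the $\mathbb R^d$-valued function whose $r$-th component is $\frac12u_{rs}m_{rs}$ for $r\ne s$, and $0$ for $r=s$. Since $u_{rs}\circ\sigma_s=-u_{rs}$, the family $F=(F_s)_s$ is a field. By \eqref{eq:u}, $|F|_c\le2K|\nabla f|$. Finally,
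\[
\Big|\frac12\sum_{s\ne r}c_su_{rs}\varphi_r-(\Div F)_r\Big|\le2\sum_sc_s|J_{rs}|\,|D_s\varphi_r|\le2K|\nabla\varphi_r|.
\]
This proves \eqref{COM} with a constant $\ka=\ka(K)\ge1$. The norm equivalences follow from Theorem \ref{thm:key} and the functional calculus.
\end{proof}

The Sherrington--Kirkpatrick model at inverse temperature $\beta$ has the Hamiltonian
\[
H(z)=\frac\beta{\sqrt d}\sum_{r<s}g_{rs}z_rz_s+\sum_ra_rz_r,
\]
where the $g_{rs}$ are independent standard Gaussians and the $a_r$ are arbitrary.

\begin{cor}
Fix $\beta>0$. With probability tending to one as $d\to\infty$, the equivalences of Theorem \ref{thm:ising} hold in this model for all $2\le p<\infty$, with constants depending only on $p$ and $\beta$. If $\beta<1/4$, then also
\[
\|\nabla f\|_p\simeq\|L^{1/2}f\|_p,\qquad \|\nabla^2f\|_p\le C_{p,\beta}\|Lf\|_p.
\]
\end{cor}

\begin{proof}
The matrix $J$ does not depend on $z$, and its extreme eigenvalues converge in probability to $\pm2\beta$. Theorem \ref{thm:ising} gives the first assertion.

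Eldan, Koehler and Zeitouni \cite{EKZ} proved that, for quadratic $H$, the operator $L$ has spectral gap at least $1-(\la_{\max}(J)-\la_{\min}(J))$ whenever this number is positive. The second assertion therefore follows from Corollary \ref{cor:gap}.
\end{proof}

\begin{remark}
Under the hypothesis of Theorem \ref{thm:ising} there is no uniform lower bound for the Bakry--\'Emery curvature. Let $\Gamma(f,g)=\frac12\nabla f\cdot\nabla g$ and $\Gamma_2(f)=-\frac12L\Gamma(f,f)+\Gamma(f,Lf)$. Take $d$ odd and
\[
H(z)=(1+d^{-1/2}z_1)\sum_{s\ge2}z_s,\qquad f(z)=z_1,
\]
so that $\|J\|\le1$. At a point with $z_1=1$ and $\sum_{s\ge2}z_s=0$ we have $\Gamma(f,f)=2c_1=1$, and $D_sc_1=z_sd^{-1/2}+O(d^{-1})$ for $s\ge2$. Hence
\[
\Gamma_2(f)=\sum_{s\ge2}c_sD_sc_1+O(1)=-\tfrac12\tanh(1)\sqrt d+O(1).
\]
\end{remark}

\section{Riesz transforms for particle systems of finite range}\label{sec:range}

We return to the general setting of Section \ref{sec:pre}. Call two indices $r,s$ \emph{independent} if
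\[
\sigma_r\sigma_s=\sigma_s\sigma_r,\qquad c_r\circ\sigma_s=c_r,\qquad c_s\circ\sigma_r=c_s,
\]
and write $r\sim s$ otherwise. We say that the system has \emph{degree} at most $\Delta\ge1$ if, for each $r$, at most $\Delta$ indices $s$ satisfy $s\sim r$.

For example, let the spins take finitely many values on a graph of bounded degree, possibly under local constraints. Let each move interchange two spin values at one site, or exchange the spins along one edge. A move forbidden by the constraints leaves the configuration unchanged. If the rates depend only on the spins within a fixed distance, then $\Delta$ does not depend on the volume. This covers Glauber and Kawasaki dynamics for finite range interactions at any temperature, the hard-core model, proper colourings, and kinetically constrained models.

\begin{thm}\label{thm:range}
Let the system satisfy \eqref{REV} and have degree at most $\Delta$. Then \eqref{COM} holds with $\ka=2\sqrt\Delta$. Moreover, for every $k\ge1$ and $2\le p<\infty$,
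\begin{equation}\label{eq:all}
\sum_{j=0}^k\|\nabla^jf\|_p\simeq\|(1+L)^{k/2}f\|_p,
\end{equation}
with constants depending only on $p$, $k$ and $\Delta$. If $L$ has spectral gap $\gamma$, then
\[
\|\nabla^kf\|_p\le C_{p,k,\Delta}(1+\gamma^{-1})^{k/2}\|L^{k/2}f\|_p.
\]
\end{thm}

\begin{proof}
For independent $r,s$ we have $\delta_rL_s=L_s\delta_r$. The formulas \eqref{eq:crude} use only \eqref{eq:leib} and $0\le c_r\le1$, so they hold here as well. Thus
\begin{equation}\label{eq:Rloc}
(Rf)_r=\sum_{s\sim r}\big(\sqrt{c_s}\,\delta_s\delta_rf-\delta_r(\sqrt{c_s}\,\delta_sf)\big),
\end{equation}
and the Cauchy--Schwarz inequality gives $|Rf|\le2\sqrt\Delta\,|\nabla^2f|+\Delta|\nabla f|$. This is \eqref{COM} with $F=0$.

From now on $C$ may depend on $p$, $k$ and $\Delta$, but not on $\la$. Call a function $a$ \emph{$m$-local} if $|a|\le1$ and $D_ta=0$ for all but $m$ indices $t$. Each $\sqrt{c_s}$ is $\Delta$-local. If $a$ is $m$-local, then $a\circ\sigma_t$ and $\frac12\delta_ta$ are $(m+\Delta)$-local, and the latter vanishes for all but $m$ values of $t$. Since
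\[
\delta_t(ag)=(a\circ\sigma_t)\delta_tg+(\delta_ta)g,
\]
induction on $j$ gives $|\nabla^j(ag)|\le C_{j,m,\Delta}\sum_{i\le j}|\nabla^ig|$.

Applied to \eqref{eq:Rloc}, this yields $|\nabla^jRf|\le C_{j,\Delta}\sum_{i\le j+2}|\nabla^if|$. Therefore the operator
\[
R_k=\nabla^kL-L\nabla^k=\sum_{j=0}^{k-1}\nabla^jR\,\nabla^{k-1-j}
\]
satisfies $|R_kf|\le C\sum_{i\le k+1}|\nabla^if|$.

Put $\Sigma_k=\max_{0\le i\le k}\|\nabla^iA^{-k/2}\|$, which is finite. From the identity
\[
\nabla^kA^{1/2}-A^{1/2}\nabla^k=\frac1\pi\int_0^\infty\sqrt s\,(s+A)^{-1}R_k(s+A)^{-1}\,ds
\]
and the bound $\|(s+A)^{-1}\|\le(s+\la)^{-1}$ we get
\begin{equation}\label{eq:commk}
\|\nabla^kA^{1/2}f-A^{1/2}\nabla^kf\|_p\le C\la^{-1/2}\Sigma_{k+1}\|A^{(k+1)/2}f\|_p.
\end{equation}

We claim that $\Sigma_k\le C$ for all $\la\ge1$ above a threshold depending on $p$, $k$ and $\Delta$. For $k=1$ this is \eqref{eq:Sigma}. Assume it for $k$. The vector valued first order estimate and \eqref{eq:commk} give
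\[
\|\nabla^{k+1}f\|_p\le C\|A^{1/2}\nabla^kf\|_p\le C(\Sigma_k+\la^{-1/2}\Sigma_{k+1})\|A^{(k+1)/2}f\|_p.
\]
For $i\le k$ we have $\|\nabla^iA^{-(k+1)/2}\|\le\Sigma_k$. Hence $\Sigma_{k+1}\le C+C\la^{-1/2}\Sigma_{k+1}$, and the claim follows for $k+1$.

Next we show, again for large $\la$, that
\begin{equation}\label{eq:revk}
\|A^{k/2}f\|_p\le C\sum_{i=0}^k\la^{(k-i)/2}\|\nabla^if\|_p.
\end{equation}
For $k=1$ this is \eqref{eq:rev}. Assume it for $k$ and apply it to $A^{1/2}f$. By \eqref{eq:commk}, and since $\la^{(k-i)/2}\|A^{(i+1)/2}f\|_p\le\|A^{(k+1)/2}f\|_p$ for $i\le k$,
\[
\|A^{(k+1)/2}f\|_p\le C\sum_{i=0}^k\la^{(k-i)/2}\|A^{1/2}\nabla^if\|_p+C\la^{-1/2}\|A^{(k+1)/2}f\|_p.
\]
We absorb the last term and apply \eqref{eq:rev} to each $\nabla^if$. This gives \eqref{eq:revk} for $k+1$.

Now fix $\la$, depending only on $p$, $k$ and $\Delta$, and pass from $A$ to $1+L$ by the functional calculus. This proves \eqref{eq:all}. The last assertion follows from \eqref{eq:all} as in the proof of Corollary \ref{cor:gap}.
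\end{proof}

\begin{remark}
Thus every theorem giving a volume independent spectral gap for a finite range system also gives volume independent bounds for its homogeneous Riesz transforms of all orders. Examples are the Glauber dynamics of the hard-core model on graphs of bounded degree in the interior of the tree uniqueness region \cite{CLV}, and the East model \cite{AD}.
\end{remark}

\end{document}
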